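\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}

\title[Quadratic forms in random matrices]{On the expected characteristic polynomial of a quadratic form in random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

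\begin{document}

\begin{abstract}
Let $X_1,\dots,X_k$ be independent Hermitian random matrices, each of which is either a GUE matrix or a unitarily invariant matrix with i.i.d.\ eigenvalues of finite variance. We prove that the expected characteristic polynomial of every self-adjoint quadratic form
\[
K+\sum_{i}(N_iX_i+X_iN_i^*)+\sum_{i,j}X_iM_{ij}X_j
\]
has only real roots, in every dimension and for arbitrary deterministic matrix coefficients. This fails in degree three, and it fails for matrices with fixed spectra. The result comes from a stability theorem for linear pencils, which also determines exactly which matrix coefficients are allowed in a Heilmann--Lieb theorem for the GUE. For i.i.d.\ eigenvalues, the proof identifies the expected determinant with a value of a harmonic polynomial in signature $(2,4)$, and shows that such a polynomial inherits a zero-free region from its restriction to the null cone.
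\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem of real-rootedness}

An average of real-rooted polynomials usually has non-real roots. Nevertheless, for several important Hermitian random matrices $Y$ the expected characteristic polynomial
\[
\chi_Y(x):=\EE\det(x-Y)
\]
is real-rooted. If $Y$ has independent centered entries on and above the diagonal, then $\chi_Y$ is a weighted matching polynomial \cite{GG}, and its roots are real by the theorem of Heilmann and Lieb \cite{HL}. Marcus, Spielman and Srivastava proved real-rootedness for sums of independent positive rank one matrices \cite{MSS2}. They also treated sums and products of randomly rotated matrices \cite{MSS}, where $\chi_Y$ is a finite analogue of a free convolution. Related results cover random unitary blocks \cite{HPS} and singular values of rectangular sums \cite{GM}.

Beyond sums and products, the first expressions to consider are the commutator, the anti-commutator and general quadratic forms. Much less is known about them. Campbell \cite{Cam} computed $\chi_Y$ for the commutator of two randomly rotated matrices, and Campbell, Morales and Perales \cite{CMP} obtained partial results on its real-rootedness. Very recently, Campbell, Perales and Popa \cite{CPP} proved real-rootedness for $X\pm X^T$, where $X$ is a randomly rotated Hermitian matrix, and for $XX^T$ when $X$ is positive.

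This paper addresses the general question: \emph{is $\chi_Q$ real-rooted for every self-adjoint quadratic form $Q$ in independent unitarily invariant matrices?} To our knowledge the answer was not known even for GUE matrices. The difficulty is that a rank one change in one variable produces a rank two change in $Q$, so the usual rank one arguments do not apply.

\subsection{Real-rootedness in degree two}

\begin{defi}\label{def.admissible}
An $n\times n$ Hermitian random matrix $X$ is \emph{admissible} if it is of one of the following two types.
\begin{enumerate}
\item[1.] $X$ is a \emph{GUE matrix}: it is centered Gaussian with $\EE X_{ab}X_{cd}=v\,\delta_{ad}\delta_{bc}$ for some $v>0$.
\item[2.] $X$ has \emph{i.i.d.\ eigenvalues}: $X=\sum_{j=1}^n b_ju_ju_j^*$, where $b_1,\dots,b_n$ are i.i.d.\ real random variables of finite variance and $u_1,\dots,u_n$ are the columns of an independent Haar unitary matrix.
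\end{enumerate}
\end{defi}

For these matrices the answer is positive.

\begin{thm}\label{thm.quadratic}
Let $X_1,\dots,X_k$ be independent admissible $n\times n$ matrices. Let $K$, $N_i$, $M_{ij}$ be deterministic $n\times n$ matrices with $K=K^*$ and $M_{ji}=M_{ij}^*$, and put
\begin{equation}\label{eq.Q}
Q=K+\sum_{i=1}^k(N_iX_i+X_iN_i^*)+\sum_{i,j=1}^kX_iM_{ij}X_j .
\end{equation}
Then $\chi_Q$ is real-rooted.
\end{thm}

No positivity or commutation condition is imposed on the coefficients. In particular, the theorem covers every self-adjoint polynomial of total degree at most two in $X_1,\dots,X_k$ and any number of deterministic matrices. The next example shows that neither the bound on the degree nor the assumption on the eigenvalues can be dropped.

\begin{exm}\label{exm.sharp}
Take $n=2$ and let $\vec\sigma$ be the vector of Pauli matrices. Recall that $(a\cdot\vec\sigma)(b\cdot\vec\sigma)=a\cdot b+i(a\times b)\cdot\vec\sigma$ for $a,b\in\rr^3$.
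\begin{enumerate}
\item[1.] Consider three independent GUE matrices $A=a_0+a\cdot\vec\sigma$, $B=b_0+b\cdot\vec\sigma$ and $C=c_0+c\cdot\vec\sigma$, whose twelve real coordinates are standard Gaussians. By the Jacobi identity for the cross product,
\[
Y:=\tfrac1{2i}\big(A[B,C]+B[C,A]+C[A,B]\big)=3\det(a,b,c)+w\cdot\vec\sigma,
\]
where $w=a_0\,b\times c+b_0\,c\times a+c_0\,a\times b$. We have $\EE\det(a,b,c)^2=6$ and $\EE|w|^2=18$. So this self-adjoint cubic has $\chi_Y(x)=x^2+36$.
\item[2.] Let $A$ and $B$ be independent and unitarily invariant, with fixed spectrum $\{1,-1\}$. Then $A=a\cdot\vec\sigma$ and $B=b\cdot\vec\sigma$ with $a,b$ uniform on the unit sphere. The anti-commutator is the scalar $2\,a\cdot b$, and $\chi_{AB+BA}(x)=x^2+\frac43$.
\end{enumerate}
\end{exm}

\begin{rem}
The second example does not concern the commutator. Real-rootedness for the commutator of two matrices with \emph{fixed} spectra, the case studied in \cite{CMP}, is not decided by our results.
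\end{rem}

\subsection{Generalization to linear pencils}

For a square matrix $H$ we write $\im H=(H-H^*)/2i$, and $\im H>0$ means that this matrix is positive definite. Theorem \ref{thm.quadratic} follows from our main result.

\begin{thm}\label{thm.pencil}
Let $X_1,\dots,X_k$ be independent admissible matrices of sizes $n_1,\dots,n_k$, and let $R_i,S_i$ be deterministic $p\times n_i$ matrices. Then
\[
\EE\det\Big(H+\sum_{i=1}^k(R_iX_iS_i^*+S_iX_iR_i^*)\Big)\neq0
\]
for every $p\times p$ matrix $H$ with $\im H>0$.
\end{thm}

A first consequence is a theorem of Heilmann--Lieb type with matrix coefficients, together with its exact range of validity.

\begin{cor}\label{cor.inertia}
Let $X_1,\dots,X_k$ be independent $n\times n$ GUE matrices and let $a_1,\dots,a_k$ be Hermitian $m\times m$ matrices. Suppose that each $a_i$ has at most one positive and at most one negative eigenvalue, counted with multiplicity. Then $H+\sum_i a_i\otimes X_i$ has a real-rooted expected characteristic polynomial for every Hermitian $mn\times mn$ matrix $H$. For $k=1$, and any $n\geq1$, the condition on the eigenvalues is also necessary.
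\end{cor}

A second consequence concerns expressions of arbitrary degree.

\begin{cor}\label{cor.once}
Let $Y$ be built by sums and products from deterministic $n\times n$ matrices and independent admissible $n\times n$ matrices, each random matrix being used at most once. Then $\chi_{Y+Y^*}$ has only real roots, and $\chi_{YY^*}$ has only non-negative roots.
\end{cor}

\subsection{Rephrasing in terms of stable polynomials}

Call a polynomial $f$ on $M_2(\cc)$ \emph{stable} if $f(Z)\ne0$ whenever $\im Z>0$. We use the coordinates
\begin{equation}\label{eq.coordinates}
Z=\begin{pmatrix}z_0+z_3&z_1-iz_2\\ z_1+iz_2&z_0-z_3\end{pmatrix},\qquad \det Z=z_0^2-z_1^2-z_2^2-z_3^2,
\end{equation}
in which $\{\im Z>0\}$ is the tube over a Lorentz cone. Each type of admissible matrix acts on the polynomial $\det(H+Z\otimes I_n)$ by a linear operation. The two results below show that these operations create no zeros.

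\begin{thm}\label{thm.harmonic}
Let $\Phi(a,Z,s)$ be a homogeneous polynomial of degree $n\geq1$ on $\cc\times M_2(\cc)\times\cc$, harmonic with respect to the quadratic form $\det Z-as$. If $Z\mapsto\Phi(1,Z,\det Z)$ is stable, then
\[
\Phi(1,zI,-c)\ne0\qquad\text{whenever }c>0\text{ and }\im z>0 .
\]
\end{thm}

\begin{thm}\label{thm.heat}
Let $D=\partial_0^2-\partial_1^2-\partial_2^2+\partial_3^2$, where $\partial_\mu=\partial/\partial z_\mu$. If $f$ is a stable polynomial on $M_2(\cc)$, then so is $e^{-tD}f$ for every $t\geq0$.
\end{thm}

\begin{rem}
Zero-freeness on tubes over cones goes back to the theory of hyperbolic polynomials \cite{ABG} and to Lieb and Sokal \cite{LS}. For recent work see \cite{JT,CGT}. The rules that hold for products of half-planes \cite{LS,BB} can fail here. For instance, the wave operator sends the stable polynomial $\det(Z^2-I)$ to a polynomial that equals $24z^2+8$ at $Z=zI$. Our proofs instead follow a deformation up to the first appearance of a real zero, and then examine the tangent cone at that zero.
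\end{rem}

The rest of the paper runs as follows. Section \ref{sec.prelim} collects some facts about zeros of polynomials and about planes in $\cc^4$. Section \ref{sec.formulas} computes the two linear operations. Section \ref{sec.local} describes multiple zeros of stable polynomials, and Section \ref{sec.stability} uses this description to prove Theorems \ref{thm.harmonic} and \ref{thm.heat}. The statements about random matrices are deduced in Section \ref{sec.pencils}.

\section{Preliminaries}\label{sec.prelim}

\subsection{Zeros of polynomials}

We use Hurwitz's theorem in the following form. Suppose that polynomials $f_j$ converge locally uniformly to a non-zero polynomial $f$, and that each compact subset of an open set $G\subset\cc^d$ is free of zeros of $f_j$ for large $j$. Then $f$ has no zeros in $G$.

For a polynomial $p$ on the complexification of a real vector space, $\re p$ denotes the polynomial obtained by taking real parts of the coefficients in real coordinates. The next lemma is classical. Its first two parts belong to the Hermite--Biehler theorem.

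\begin{lemma}\label{lem.HB}
Let $p$ be a non-zero polynomial in one variable, let $\theta\in\rr$, and put $r=\re(e^{i\theta}p)$.
\begin{enumerate}
\item[1.] If $p$ is non-constant and its zeros all lie strictly on one side of $\rr$, then $r(z)\neq0$ for all $z\notin\rr$.
\item[2.] If the zeros of $p$ all lie in one closed half-plane bounded by $\rr$, and $r\not\equiv0$, then every multiple real zero of $r$ is a zero of $p$.
\item[3.] If the zeros of $p$ all lie in the open lower half-plane, then so do those of $e^{-c\partial^2}p$ for every $c\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, $2r(z)=e^{i\theta}p(z)+\overline{e^{i\theta}p(\bar z)}$, and the two terms have different absolute values.

For the second, suppose that $x\in\rr$, $r(x)=r'(x)=0$ and $p(x)\neq0$. Then $p'(x)/p(x)$ is real. Its imaginary part is $\sum_j\im z_j/|x-z_j|^2$, where the $z_j$ are the zeros of $p$, so all the $z_j$ are real. Hence $r$ is a non-zero multiple of $p$, which contradicts $r(x)=0$.

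For the third, choose $\delta>0$ such that all zeros of $p$ satisfy $\im z\leq-\delta$. If $p$ is non-constant, then $\im(p'/p)<0$ on $\{\im z>-\delta\}$, so $p+bp'$ has no zeros there for real $b$. Now apply Hurwitz's theorem to $(1-b\partial)^j(1+b\partial)^jp$ with $b=\sqrt{c/j}$ and $j\to\infty$.
\end{proof}

\subsection{Planes in \texorpdfstring{$\cc^4$}{C4}}

\begin{nota}
Let $W=\Lambda^2\cc^4$ and $e_{ij}=e_i\wedge e_j$. We identify $W$ with $\cc\times M_2(\cc)\times\cc$ through
\[
(a,Z,s)=a\,e_{12}+Z_{12}e_{13}+Z_{22}e_{14}-Z_{11}e_{23}-Z_{21}e_{24}+s\,e_{34}.
\]
Writing $\cc^4=\cc^2\oplus\cc^2$, the Pl\"ucker vector of the graph of $Z$ is
\[
\ell(Z):=(e_1,Ze_1)\wedge(e_2,Ze_2)=(1,Z,\det Z).
\]
We put $q(a,Z,s)=\det Z-as$, and $\langle\cdot,\cdot\rangle$ is the symmetric bilinear form with $\langle\omega,\omega\rangle=q(\omega)$. The \emph{real} vectors of $W$ are those with $a,s\in\rr$ and $Z=Z^*$. On them $q$ has signature $(2,4)$. A \emph{null} vector is a non-zero $\omega$ with $q(\omega)=0$.
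\end{nota}

A polynomial on $W$ is \emph{harmonic} if it is annihilated by the Laplacian of $q$. In the coordinates dual to the $e_{ij}$, this Laplacian is a multiple of
\begin{equation}\label{eq.laplacian}
\partial_{12}\partial_{34}-\partial_{13}\partial_{24}+\partial_{14}\partial_{23}.
\end{equation}
Since $\omega\wedge\omega=-2q(\omega)\,e_1\wedge e_2\wedge e_3\wedge e_4$, we have $q\circ\Lambda^2g=(\det g)\,q$ for $g\in M_4(\cc)$. Composition with $\Lambda^2g$ therefore preserves harmonicity when $g$ is invertible, and by continuity for all $g$.

\begin{nota}
A \emph{positive plane} is a two-dimensional real subspace of $W$ on which $q$ is positive definite. We let $\Omega$ be the open set of vectors $y+iy'$ such that $y,y'$ are real and span a positive plane. For real $y,y'$ and $Y=y+iy'$, the Gram matrix of $y,y'$ has trace $\langle Y,\bar Y\rangle$ and determinant $\frac14(\langle Y,\bar Y\rangle^2-|q(Y)|^2)$. Thus
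\begin{equation}\label{eq.Omega}
\Omega=\{Y\in W:\langle Y,\bar Y\rangle>|q(Y)|\}.
\end{equation}

On $\cc^2\oplus\cc^2$ consider the Hermitian form $\mathfrak h(\xi,\eta)=\im(\xi^*\eta)$. We let $\LL$ be the set of non-zero vectors $v\wedge w$ such that $\mathfrak h\geq0$ on the span of $v$ and $w$.
\end{nota}

\begin{lemma}\label{lem.L}
The set $\LL$ contains $\ell(Z)$ when $\im Z\geq0$. It contains $(0,N,s)$ when $N\geq0$ has rank one and $\im s\geq0$. It also contains every real null vector.
\end{lemma}

\begin{proof}
The first claim follows from $\mathfrak h(\xi,Z\xi)=\xi^*(\im Z)\xi$. The set $\LL\cup\{0\}$ is invariant under scalars, and it is closed because the Grassmannian is compact. As $\lambda\to+\infty$,
\[
\lambda^{-1}\ell\big(\lambda N+\tfrac{s}{\Tr N}I\big)\to(0,N,s),\qquad \lambda^{-2}\ell(\lambda I)\to(0,0,1).
\]
Every real null vector is a real multiple of $\ell(Z)$ with $Z=Z^*$, of $(0,N,s)$ with $N\geq 0$ of rank one and $s\in\rr$, or of $(0,0,1)$.
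\end{proof}

The following contraction lets us replace a stable polynomial by one that has no zeros on $\LL$.

\begin{lemma}\label{lem.contraction}
Let $\Phi$ be a homogeneous polynomial of degree $n$ on $W$ such that $\Phi\circ\ell$ is stable. There is a continuous family $(\Phi_r)_{0\leq r\leq1}$ of homogeneous polynomials of degree $n$ such that:
\begin{enumerate}
\item[1.] $\Phi_1=\Phi$, and $\Phi_0(a,Z,s)$ is a non-zero multiple of $(a-i\Tr Z-s)^n$;
\item[2.] $\Phi_r$ has no zeros on $\LL$ for $r<1$;
\item[3.] if $\Phi$ is harmonic, then so is every $\Phi_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every vector of $\cc^4$ is uniquely of the form $(\alpha,i\alpha)+(\beta,-i\beta)$, and on it $\mathfrak h=|\alpha|^2-|\beta|^2$. Let $g_r$ fix $\alpha$ and multiply $\beta$ by $r$, and set $\Phi_r=\Phi\circ\Lambda^2g_r$. The third property is then clear.

Let $r<1$ and consider a plane on which $\mathfrak h\geq0$. Its non-zero vectors have $\alpha\neq0$ and $|\beta|\leq|\alpha|$. So $g_r$ maps it onto a plane on which $\mathfrak h$ is positive definite. Such a plane meets $0\oplus\cc^2$ trivially, hence it is the graph of some $Z$ with $\im Z>0$. This proves the second property.

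Finally, $g_0(\xi,Z\xi)=(\alpha,i\alpha)$ with $\alpha=\frac12(I-iZ)\xi$. Therefore $\Lambda^2g_0\,\ell(Z)=\frac14(1-i\Tr Z-\det Z)\,\ell(iI)$. The vectors $\ell(Z)$ span $W$ and $\Phi(\ell(iI))\neq0$, which gives the first property.
\end{proof}

\section{Two formulas for the expected determinant}\label{sec.formulas}

In this section $H$ is a deterministic operator on $(\cc^2\otimes\cc^n)\oplus\cc^p$. Operators on $\cc^2\otimes\cc^n$ are extended by zero on $\cc^p$. We write
\[
f_H(Z)=\det(H+Z\otimes I_n),\qquad \sigma=\operatorname{diag}(1,-1).
\]
The first formula is an instance of skew Howe duality \cite{Howe}. We give a direct proof.

\begin{prop}\label{prop.haar}
There is a harmonic homogeneous polynomial $\Phi_H$ of degree $n$ on $W$ with the following property. Let $Z_1,\dots,Z_n$ be i.i.d.\ random elements of $M_2(\cc)$ with $\ell(Z_1)$ integrable, and let $u_1,\dots,u_n$ be the columns of an independent Haar unitary matrix $U$. Then
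\begin{equation}\label{eq.haar}
\EE\det\Big(H+\sum_{j=1}^nZ_j\otimes u_ju_j^*\Big)=\Phi_H\big(\EE\,\ell(Z_1)\big).
\end{equation}
In particular $\Phi_H\circ\ell=f_H$. The coefficients of $\Phi_H$ are fixed linear combinations of the minors of $H$.
\end{prop}

\begin{proof}
Only the projections $u_ju_j^*$ matter, so we may take $U$ to be Haar distributed on $SU(n)$. Define a linear map $\tau$ on $\cc^4\otimes\cc^n$ by
\[
\tau\big((\xi,\eta)\otimes u\big)=H(\xi\otimes u)+\eta\otimes u .
\]
Let $w_1,\dots,w_p$ be the standard basis of $\cc^p$, and define a linear functional on $\Lambda^{2n}(\cc^4\otimes\cc^n)$ by
\[
L(v_1\wedge\dots\wedge v_{2n})=\det(\tau v_1,\dots,\tau v_{2n},Hw_1,\dots,Hw_p).
\]
We normalize this determinant to be $1$ on the basis
\[
e_1\otimes u_1,\ e_2\otimes u_1,\ \dots,\ e_1\otimes u_n,\ e_2\otimes u_n,\ w_1,\dots,w_p .
\]
The normalization does not depend on $U\in SU(n)$.

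For $\omega\in W$ and $u\in\cc^n$, define $\omega[u]\in\Lambda^2(\cc^4\otimes\cc^n)$ linearly in $\omega$ by $(v\wedge w)[u]=(v\otimes u)\wedge(w\otimes u)$. The operator in \eqref{eq.haar} sends $e_c\otimes u_j$ to $\tau((e_c,Z_je_c)\otimes u_j)$. Hence its determinant is $L(\ell(Z_1)[u_1]\wedge\dots\wedge\ell(Z_n)[u_n])$. This leads us to the multilinear form
\[
P(\omega_1,\dots,\omega_n)=\EE\,L(\omega_1[u_1]\wedge\dots\wedge\omega_n[u_n]),
\]
and we set $\Phi_H(\omega)=P(\omega,\dots,\omega)$. Equation \eqref{eq.haar} follows from multilinearity and independence. For deterministic $Z_j$, the value $P(\ell(Z_1),\dots,\ell(Z_n))$ is a linear combination of minors of $H$. As the vectors $\ell(Z)$ span $W$, the same holds for the coefficients of $\Phi_H$.

It remains to prove harmonicity, and we may assume $n\geq2$. The form $P$ is symmetric. Indeed, elements of even degree commute, $\omega[-u]=\omega[u]$, and the law of $U$ is unchanged if we exchange two columns and negate one of them. In view of \eqref{eq.laplacian}, it suffices to show that
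\begin{equation}\label{eq.trace}
P(e_{12},e_{34},\dots)-P(e_{13},e_{24},\dots)+P(e_{14},e_{23},\dots)=0,
\end{equation}
where the last $n-2$ arguments are arbitrary and fixed.

Put $\Psi(u)=\bigwedge_{a=1}^4(e_a\otimes u)$, a homogeneous polynomial of degree four in $u$. Given $u_3,\dots,u_n$, the law of the pair $(u_1,u_2)$ is invariant under right multiplication by $SU(2)$. So for fixed $\alpha,\beta\in\cc$, the vector $\alpha u_1+\beta u_2$ is conditionally uniform on a sphere in $\{u_3,\dots,u_n\}^\perp$. This law is invariant under multiplication by $e^{i\theta}$, and therefore
\[
\EE\big[\Psi(\alpha u_1+\beta u_2)\mid u_3,\dots,u_n\big]=0 .
\]
The coefficient of $\alpha^2\beta^2$ in $\Psi(\alpha u_1+\beta u_2)$ is
\[
\sum_{J\subset\{1,2,3,4\},\ |J|=2}\operatorname{sgn}(J,J^c)\;e_J[u_1]\wedge e_{J^c}[u_2].
\]
Wedge it with $\omega_3[u_3]\wedge\dots\wedge\omega_n[u_n]$, apply $L$ and take the expectation. The result is zero, and by the symmetry of $P$ it is twice the left-hand side of \eqref{eq.trace}.
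\end{proof}

\begin{prop}\label{prop.gue}
If $X$ is an $n\times n$ GUE matrix with parameter $v$, then
\[
\EE\det(H+Z\otimes I_n+\sigma\otimes X)=\big(e^{-vD/4}f_H\big)(Z).
\]
\end{prop}

\begin{proof}
Regard $\det M$ as a polynomial in the entries of $M$. For $\alpha,\beta\in\{1,2\}$ and $a,b\leq n$, let $\partial_{\alpha a,\beta b}$ be the derivative in the corresponding entry. Averaging over the Gaussian shift $\sigma\otimes X$ applies the operator $\exp(\frac v2A)$, where
\[
A=\sum_{\alpha,\beta,a,b}\sigma_{\alpha\alpha}\sigma_{\beta\beta}\,\partial_{\alpha a,\alpha b}\,\partial_{\beta b,\beta a}.
\]
The determinant is alternating in its columns, so $A\det=B\det$ with
\[
B=-\sum_{\alpha,\beta,a,b}\sigma_{\alpha\alpha}\sigma_{\beta\beta}\,\partial_{\alpha a,\beta a}\,\partial_{\beta b,\alpha b}.
\]
Since $A$ and $B$ commute, $A^j\det=B^j\det$ for all $j$. At $M=H+Z\otimes I_n$ we have $\sum_a\partial_{\alpha a,\beta a}=\partial_{Z_{\alpha\beta}}$. Thus $B$ acts on $f_H$ as
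\[
-\partial_{Z_{11}}^2-\partial_{Z_{22}}^2+2\partial_{Z_{12}}\partial_{Z_{21}},
\]
which equals $-D/2$ by \eqref{eq.coordinates}.
\end{proof}

\section{Local study of multiple zeros}\label{sec.local}

Write points of $\rr^{1+d}$ as $(t,x)$. Let $\TT\subset\cc^{1+d}$ be the set of vectors whose imaginary part lies in the cone $\{t>|x|\}$. The first lemma is a form of the localization of hyperbolic polynomials from \cite{ABG}.

\begin{lemma}\label{lem.cone}
Let $R$ be a non-zero real polynomial on $\rr^{1+d}$. Suppose that for each compact $\mathcal K\subset\TT$, it has no zeros in $h\mathcal K$ for all small $h>0$. Suppose also that $R(0)=\partial_tR(0)=0$. Then the lowest non-zero homogeneous part $g$ of $R$ has degree $k\geq2$, and
\begin{equation}\label{eq.g}
g(t,x)=c\Big(t^k-k\,(m\cdot x)\,t^{k-1}+\tbinom k2\big((m\cdot x)^2-x^TSx\big)t^{k-2}+\cdots\Big),
\end{equation}
where $c\neq0$, $m\in\rr^d$ and $S$ is a real symmetric matrix. For real $x$, all roots of $g(\cdot,x)$ lie in $[-|x|,|x|]$. Moreover $S\geq0$ and
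\begin{equation}\label{eq.mS}
|m\cdot x|+\sqrt{x^TSx}\leq|x|\qquad\text{for all }x\in\rr^d .
\end{equation}
\end{lemma}

\begin{proof}
We have $h^{-k}R(h\zeta)\to g(\zeta)$ as $h\to0$, so $g$ has no zeros in $\TT$ by Hurwitz's theorem. By homogeneity, $g(t,x)\neq0$ at real points with $|t|>|x|$. In particular $c=g(1,0)\neq0$. So $k$ is the order of vanishing of $R(t,0)$ at $t=0$, and $k\geq2$. Equation \eqref{eq.g} now defines $m$ and $S$.

Fix a real $x$. Since $g$ is real and has no zeros in $\TT$, the roots of $g(\cdot,x)$ are real. By the previous paragraph they lie in $[-|x|,|x|]$. By Rolle's theorem, so do the roots of its $(k-2)$-th derivative, which is a multiple of $(t-m\cdot x)^2-x^TSx$. This gives $S\geq0$ and \eqref{eq.mS}.
\end{proof}

We now apply our two differential operators to $g$.

\begin{lemma}\label{lem.signs}
Let $g$ be as in Lemma \ref{lem.cone}.
\begin{enumerate}
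\item[1.] If $(\partial_t^2-\Delta_x)g=0$, then $|m|=1$ and $g(t,sm)=c(t-s)^k$.
\item[2.] If $d=3$, then $c^{-1}\big((\partial_t^2-\partial_1^2-\partial_2^2+\partial_3^2)g\big)(1,0)\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq.g},
\[
\partial_t^2g(1,0)=ck(k-1),\qquad \partial_j^2g(1,0)=ck(k-1)(m_j^2-S_{jj}).
\]
In the first case we get $1-|m|^2+\Tr S=0$. Since $|m|\leq1$ and $S\geq0$, this forces $|m|=1$. The roots of $g(\cdot,m)$ then lie in $[-1,1]$ and have mean $1$, so they all equal $1$. The claim follows by homogeneity.

In the second case put $\mu=(m_1^2+m_2^2)^{1/2}\leq1$. As $S_{11},S_{22}\geq0$, it is enough to prove that
\begin{equation}\label{eq.S33}
S_{33}\leq1-\mu^2+m_3^2 .
\end{equation}
Choose a unit vector $u\perp e_3$ with $m\cdot u=\mu$. For $|\alpha|<1$, let $\beta=\sqrt{1-\alpha^2}$ and $x_\pm=\alpha u\pm\beta e_3$. By \eqref{eq.mS} we have $x_\pm^TSx_\pm\leq(1-m\cdot x_\pm)^2$. Average over the two signs and discard the term $\alpha^2u^TSu\geq0$. This gives
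\[
S_{33}\leq\frac{(1-\alpha\mu)^2}{1-\alpha^2}+m_3^2 .
\]
Take $\alpha=\mu$ if $\mu<1$, and let $\alpha\to1$ if $\mu=1$. In both cases we obtain \eqref{eq.S33}.
\end{proof}

In the first case of Lemma \ref{lem.signs} the tangent cone is degenerate along a null direction. The next lemma will show that the multiple zero then persists along that direction.

\begin{lemma}\label{lem.propagation}
Let $\rho(s,t)$ be a polynomial with no zeros in $\{\im s>0,\ \im t>0\}$. Suppose that its lowest non-zero homogeneous part is a multiple of $t^k$, with $k\geq1$. Then $t^k$ divides $\rho$.
\end{lemma}

\begin{proof}
The polynomial $\rho(0,\cdot)$ vanishes to order exactly $k$ at $0$. So for small $s$, the polynomial $\rho(s,\cdot)$ has exactly $k$ zeros $t_1(s),\dots,t_k(s)$ near $0$, and their symmetric polynomials are analytic in $s$. As $s\to0$, the polynomial $s^{-k}\rho(s,st)$ tends to a non-zero multiple of $t^k$. Hence $t_j(s)=o(|s|)$, and $\varphi=t_1+\dots+t_k$ vanishes to order at least two at $0$.

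For $\im s>0$ we have $\im t_j(s)\leq0$ for all $j$, and so $\im\varphi(s)\leq0$. But a non-zero analytic function with a multiple zero at $0$ takes values of positive imaginary part on every upper half-disc around $0$. Therefore $\varphi\equiv0$, and all the $t_j(s)$ are real when $\im s>0$. Their elementary symmetric polynomials are thus analytic and real on an open set, hence constant, hence zero. So $t=0$ is a $k$-fold zero of $\rho(s,\cdot)$ for all small $s$.
\end{proof}

\section{The two stability theorems}\label{sec.stability}

\subsection{Harmonic polynomials}

\begin{proof}[Proof of Theorem \ref{thm.harmonic}]
Let $(\Phi_r)$ be the family from Lemma \ref{lem.contraction}, and let $C$ be the set of non-zero real vectors with $q\geq0$. The main point is the following.

\smallskip
\noindent{\bf Claim.} For $0\leq r<1$, the polynomial $\Phi_r$ has no zeros in $C$.
\smallskip

We first explain why the claim suffices. The vectors $(1,0,-c)$ and $(0,I,0)$ span a positive plane. So for $r<1$, the polynomial $z\mapsto\Phi_r(1,zI,-c)$ has degree $n$ and no real zeros. For $r=0$ its only zero is $-i(1+c)/2$. By continuity its zeros lie in the lower half-plane for all $r<1$. The limit as $r\to1$ is not the zero polynomial, because its value at $z=i\sqrt c$ is $\Phi(\ell(i\sqrt c\,I))\neq0$. Hurwitz's theorem finishes the proof.

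The claim holds for $r=0$. Indeed, a real zero of $\Phi_0$ has $a=s$ and $\Tr Z=0$, and $q$ is negative definite on this subspace. Suppose that the claim fails. Since $C$ is compact modulo scaling, there is a least $r_0\in(0,1)$ such that $F:=\Phi_{r_0}$ vanishes at some $y\in C$. By Lemmas \ref{lem.L} and \ref{lem.contraction},
\begin{equation}\label{eq.nonull}
F\text{ does not vanish at any real null vector.}
\end{equation}
We may therefore assume that $q(y)=1$. The real space $y^\perp$ has signature $(1,4)$. Choose an orthonormal basis of it, with first vector $e$ satisfying $q(e)=1$, and use it to identify $y^\perp$ with $\rr^{1+4}$. Choose $\theta$ such that $e^{i\theta}\partial_eF(y)$ is purely imaginary, and put
\[
R=\re(e^{i\theta}F).
\]
Then $R$ is real, harmonic and homogeneous of degree $n$, and $R(y)=\partial_eR(y)=0$. We contradict \eqref{eq.nonull} in three steps.

\smallskip
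{\bf Step 1: $R$ has no zeros in $\Omega$.} Let $y_1,y_2$ span a positive plane. For $r<r_0$, the polynomial $z\mapsto\Phi_r(y_1+zy_2)$ has degree $n$ and no real zeros. For $r=0$ it is a power of a linear polynomial. By continuity,
\begin{equation}\label{eq.oneside}
\text{its zeros lie strictly on one side of }\rr,\text{ the same for all }r<r_0 .
\end{equation}
By Lemma \ref{lem.HB}(1), the polynomial $\re(e^{i\theta}\Phi_r)$ does not vanish at $y_1+iy_2$. So it has no zeros in $\Omega$ when $r<r_0$.

Next, $R$ is not the zero polynomial. Indeed, $F(\ell(zI))$ has degree $2n$, since $F(0,0,1)\neq0$, and it has no zeros in the closed upper half-plane. So $R(\ell(zI))\not\equiv0$ by Lemma \ref{lem.HB}(1). Step 1 now follows from Hurwitz's theorem as $r\uparrow r_0$.

\smallskip
{\bf Step 2: the tangent cone at $y$ is degenerate.} Let $\zeta=\alpha+i\beta$ range over a compact subset of $\TT$. As $h\to0$, the Gram matrix of $y+h\alpha$ and $\beta$ tends uniformly to $\operatorname{diag}(1,q(\beta))$. Hence $y+h\zeta\in\Omega$ for small $h>0$. So Lemma \ref{lem.cone} applies to $\zeta\mapsto R(y+\zeta)$. Let $g$ be its lowest homogeneous part, of degree $k\geq2$.

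By homogeneity, $R(\lambda y+\zeta)=\lambda^{n-k}g(\zeta)+\cdots$, where the omitted terms have higher degree in $\zeta=(t,x)$. In these coordinates the Laplacian of $q$ is $\partial_\lambda^2+\partial_t^2-\Delta_x$. Apply it to $R$ and collect the terms of degree $k-2$ in $\zeta$. This gives $(\partial_t^2-\Delta_x)g=0$. By Lemma \ref{lem.signs}(1), the real vectors $\kappa=(1,m)$ and $\kappa'=(1,-m)$ of $y^\perp$ are null, and
\begin{equation}\label{eq.degenerate}
\langle\kappa,\kappa'\rangle=2,\qquad \kappa+\kappa'=2e,\qquad g(s\kappa+t\kappa')=g(e)\,(2t)^k .
\end{equation}

\smallskip
{\bf Step 3: the zero propagates to $\kappa$.} Put
\[
Y(s,t)=(1-st)\,y+s\kappa+t\kappa' .
\]
Then $q(Y)=(1+st)^2$ and $\langle Y,\bar Y\rangle=|1-st|^2+4\re(s\bar t)$, so that
\[
\langle Y,\bar Y\rangle-|q(Y)|=8\im s\,\im t .
\]
By \eqref{eq.Omega} and Step 1, the polynomial $\rho(s,t)=R(Y(s,t))$ has no zeros with $\im s>0$ and $\im t>0$. Its lowest homogeneous part is given by \eqref{eq.degenerate}. By Lemma \ref{lem.propagation}, it is divisible by $t^2$.

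Let $E$ be the real span of $y,\kappa,\kappa'$. The map $(\lambda,s,t)\mapsto\lambda Y(s,t)$ gives local coordinates on $E$ near $y$, and in them $R=\lambda^n\rho(s,t)$. So for small real $s$, the restriction $R|_E$ vanishes together with its gradient at $Y(s,0)=y+s\kappa$. Since $e\in E$, the polynomial $z\mapsto R(y+s\kappa+ze)$ has a multiple zero at $z=0$.

For small real $s$, the vectors $y+s\kappa$ and $e$ span a positive plane. So the last polynomial is not identically zero, by Step 1. Also, by \eqref{eq.oneside}, the polynomial $z\mapsto F(y+s\kappa+ze)$ either vanishes identically or has all its zeros in one closed half-plane. In the second case Lemma \ref{lem.HB}(2) applies. In both cases $F(y+s\kappa)=0$.

Thus the polynomial $s\mapsto F(y+s\kappa)$ is identically zero. Its coefficient of $s^n$ is $F(\kappa)$, and this contradicts \eqref{eq.nonull}.
\end{proof}

\subsection{The heat flow}

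\begin{proof}[Proof of Theorem \ref{thm.heat}]
Homogenizing with the variable $a$, write $f=\Phi\circ\ell$ with $\Phi$ homogeneous of some degree $n\geq1$. The operator $e^{-tD}$ is invertible on polynomials, so $e^{-tD}f\neq0$. By Hurwitz's theorem and Lemma \ref{lem.contraction}, we may make two reductions. We assume that $\Phi$ has no zeros on $\LL$, and we replace $D$ by $D_\varepsilon=D+\varepsilon\partial_0^2$ with $\varepsilon>0$. Put $f_t=e^{-tD_\varepsilon}f$.

\smallskip
{\bf Step 1: no real zero appears at infinity.} Consider the vector fields
\[
\delta_0=a\partial_0+2z_0\partial_s,\qquad \delta_j=a\partial_j-2z_j\partial_s\quad(j=1,2,3)
\]
on $W$. They preserve the space of homogeneous polynomials of degree $n$, and $(\delta_\mu\Phi)\circ\ell=\partial_\mu(\Phi\circ\ell)$. Hence $f_t=F_t\circ\ell$, where
\[
F_t=\exp\big(-t\,[(1+\varepsilon)\delta_0^2-\delta_1^2-\delta_2^2+\delta_3^2]\big)\Phi .
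\]
The fields $\delta_\mu$ are tangent to the hyperplane $a=0$, where they reduce to $\pm2z_\mu\partial_s$. So if $N$ is Hermitian with coordinates $z_\mu$ and $\det N=0$, then
\[
F_t(0,N,s)=\exp\big(-4t(\varepsilon z_0^2+2z_3^2)\,\partial_s^2\big)\Phi(0,N,s).
\]
For $N=0$ this gives $F_t(0,0,1)=\Phi(0,0,1)\neq0$. For $N\geq0$ of rank one, the zeros of $\Phi(0,N,\cdot)$ lie in the open lower half-plane by Lemma \ref{lem.L}. By Lemma \ref{lem.HB}(3), so do those of $F_t(0,N,\cdot)$. Thus for $t\geq0$, the polynomial $F_t$ does not vanish at any real null vector with $a=0$.

\smallskip
{\bf Step 2: stability lasts until a real zero appears.} Let $t_0\in(0,\infty]$ be the first time at which $F_t$ vanishes at a real null vector. If $t_0$ is finite it is attained, by compactness modulo scaling. Take Hermitian matrices $A,B$ with $B>0$. For $t<t_0$, the polynomial $z\mapsto f_t(A+zB)$ has no real zeros. It has degree $2n$, with leading coefficient $\Phi(0,0,1)(\det B)^n$. Its zeros lie in the open lower half-plane for $t=0$, and hence for all $t<t_0$. So $f_t$ is stable for $t<t_0$, and it remains to show that $t_0=\infty$.

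\smallskip
{\bf Step 3: no real zero appears.} Suppose that $t_0<\infty$. By Step 1, $f_{t_0}(A)=0$ for some Hermitian $A$. Choose $\theta$ such that $e^{i\theta}\partial_0f_{t_0}(A)$ is purely imaginary, and put $R_t=\re(e^{i\theta}f_t)$. By Step 2 and Lemma \ref{lem.HB}(1), $R_t$ is stable for $t<t_0$. Since $R_t=e^{(t_0-t)D_\varepsilon}R_{t_0}$, the polynomial $R_{t_0}$ is non-zero, and so it is stable too.

Lemma \ref{lem.cone} therefore applies to $Z\mapsto R_{t_0}(A+Z)$, with $z_0$ as the first coordinate. Let $g$ be the lowest homogeneous part, of degree $k\geq2$. As $h\downarrow0$,
\[
h^{-k}R_{t_0-h^2}(A+hZ)=e^{D_\varepsilon}\big[h^{-k}R_{t_0}(A+hZ)\big]\longrightarrow (e^{D_\varepsilon}g)(Z).
\]
Hence the real polynomial $e^{D_\varepsilon}g$ is stable, and
\[
(e^{D_\varepsilon}g)(zI)=g(I)\,\big(z^k+\gamma z^{k-2}+\cdots\big),\qquad \gamma=\frac{(D_\varepsilon g)(I)}{g(I)},
\]
has only real roots. The sum of the squares of these roots is $-2\gamma$. But Lemma \ref{lem.signs}(2) gives $\gamma\geq\varepsilon k(k-1)>0$, a contradiction.
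\end{proof}

\section{Linear pencils and quadratic forms}\label{sec.pencils}

\subsection{Linear pencils}

We first note that the expectations in Theorem \ref{thm.pencil} and its proof exist. If $X_i$ has i.i.d.\ eigenvalues, then each of them enters the pencil with a bounded coefficient of rank at most two. So every minor has degree at most two in each such eigenvalue, and it is integrable by independence.

\begin{proof}[Proof of Theorem \ref{thm.pencil}]
Let $\mathbf X=\bigoplus_{i=1}^k\sigma\otimes X_i$.

\smallskip
{\bf Step 1: disjoint blocks.} We show that $\EE\det(H+\mathbf X)\neq0$ for every $p'\geq0$ and every operator $H$ on $\bigoplus_i(\cc^2\otimes\cc^{n_i})\oplus\cc^{p'}$ with $\im H>0$. We use induction on $k$. For $k=0$ the statement says that $H$ is invertible, which is clear.

Let $k\geq1$. Absorbing $\sigma\otimes\EE X_k$ into $H$, we may assume that $X_k$ is centered. Let $\Pi$ be the projection onto the $k$-th block, and choose $\delta>0$ with $\im(H-i\delta\Pi)>0$. Put
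\[
H'=H-i\delta\Pi+\bigoplus_{i<k}\sigma\otimes X_i .
\]
Apply Section \ref{sec.formulas} to the $k$-th block, conditionally on $X_1,\dots,X_{k-1}$, and set $\Phi=\EE\,\Phi_{H'}$. This is a harmonic homogeneous polynomial of degree $n_k$. By the induction hypothesis,
\[
f(Z):=\Phi(\ell(Z))=\EE\det(H'+Z\otimes I_{n_k})
\]
is stable.

If $X_k$ is a GUE matrix with parameter $v$, then Proposition \ref{prop.gue} and Theorem \ref{thm.heat} give
\[
\EE\det(H+\mathbf X)=(e^{-vD/4}f)(i\delta I)\neq0 .
\]
If $X_k$ has i.i.d.\ eigenvalues $b_j$ of mean zero and variance $v$, take $Z_j=i\delta I+b_j\sigma$. Then $\EE\,\ell(Z_j)=(1,i\delta I,-\delta^2-v)$. Proposition \ref{prop.haar} and Theorem \ref{thm.harmonic} give
\[
\EE\det(H+\mathbf X)=\Phi(1,i\delta I,-\delta^2-v)\neq0 .
\]

\smallskip
{\bf Step 2: general coefficients.} Put $T_i=\frac1{\sqrt2}(R_i+S_i,\ R_i-S_i)$ and $T=(T_1,\dots,T_k)$. Then
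\[
T\mathbf XT^*=\sum_{i}(R_iX_iS_i^*+S_iX_iR_i^*).
\]
For any square matrix $A$,
\begin{equation}\label{eq.block}
\begin{pmatrix}0&I\\ I&A\end{pmatrix}^{-1}=\begin{pmatrix}-A&I\\ I&0\end{pmatrix},
\end{equation}
and the determinant of this block matrix is $\pm1$, with a sign that depends only on the size. Taking a Schur complement, we find
\[
\det\begin{pmatrix}H&T&0\\ T^*&0&I\\ 0&I&\mathbf X\end{pmatrix}=\pm\det(H+T\mathbf XT^*).
\]
Add $i\varepsilon I$, with $\varepsilon>0$, to the matrix on the left. By Step 1, the expected determinant is then a polynomial in the entries of $H$ with no zeros in $\{\im H>0\}$. As $\varepsilon\to0$ it converges to $\pm\EE\det(H+T\mathbf XT^*)$. This limit is a non-zero polynomial, since its part of top degree is $\pm\det H$. Hurwitz's theorem completes the proof.
\end{proof}

\begin{rem}\label{rem.use}
We use Theorem \ref{thm.pencil} in the following way. Let $H_0$ be Hermitian, let $P\geq0$, and suppose that a Hermitian random matrix $Y$ satisfies
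\[
\det\Big(xP+H_0+\sum_i(R_iX_iS_i^*+S_iX_iR_i^*)\Big)=\pm\det(x-Y),
\]
with a deterministic sign. Apply the theorem to $H=xP+H_0+i\varepsilon I$ with $\im x>0$, and let $\varepsilon\downarrow0$. By Hurwitz's theorem, the monic polynomial $\chi_Y$ has no zeros in the upper half-plane. Its coefficients are real, so it is real-rooted. The representations of this form that we need come from the standard linearization trick, see \cite{HT,And}.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor.inertia}]
Under the hypothesis, $a_i=\xi\xi^*-\eta\eta^*$ for some vectors $\xi,\eta$. Then $a_i=rs^*+sr^*$ with $r=(\xi+\eta)/\sqrt2$ and $s=(\xi-\eta)/\sqrt2$. So Remark \ref{rem.use} applies with $P=I$, $H_0=-H$, $R_i=-r\otimes I_n$ and $S_i=s\otimes I_n$.

Conversely, let $k=1$ and write $X=X_1$. Suppose that $a_1$ has orthonormal eigenvectors $\xi,\xi'$ whose eigenvalues satisfy $\alpha\alpha'>0$. Let $\Pi$ be the projection onto the span of $\xi\otimes e_1$ and $\xi'\otimes e_1$, and take $H=-\lambda(I-\Pi)$. As $\lambda\to\infty$,
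\[
\lambda^{2-mn}\,\chi_{H+a_1\otimes X}(x)\longrightarrow\EE(x-\alpha X_{11})(x-\alpha'X_{11})=x^2+\alpha\alpha'v .
\]
The limit has non-real roots, and therefore so does $\chi_{H+a_1\otimes X}$ for large $\lambda$.
\end{proof}

\subsection{Quadratic forms}

\begin{proof}[Proof of Theorem \ref{thm.quadratic}]
Let $\Xi$ be the block column with entries $X_1,\dots,X_k$. Put $N=(N_1,\dots,N_k)$ and $M=(M_{ij})_{i,j}$, so that $M=M^*$ and $Q=K+N\Xi+\Xi^*N^*+\Xi^*M\Xi$. By \eqref{eq.block},
\[
\det\begin{pmatrix}x-K-N\Xi-\Xi^*N^*&\Xi^*&0\\ \Xi&0&I\\ 0&I&-M\end{pmatrix}=\pm\det(x-Q).
\]
Let $J_i:\cc^n\to\cc^{kn}$ be the inclusion of the $i$-th summand. The part of the block matrix that involves $X_i$ is $R_iX_iS_i^*+S_iX_iR_i^*$, where
\[
R_i=\begin{pmatrix}-N_i\\ J_i\\ 0\end{pmatrix},\qquad S_i=\begin{pmatrix}I_n\\ 0\\ 0\end{pmatrix}.
\]
So $\chi_Q$ is well defined, and it is real-rooted by Remark \ref{rem.use}.
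\end{proof}

\subsection{Expressions of higher degree}

\begin{proof}[Proof of Corollary \ref{cor.once}]
We first write $Y=A(I-L)^{-1}B$, where $A,B$ are deterministic and $L$ is strictly block upper triangular. Each random matrix that occurs in $Y$ will fill exactly one block of $L$, and the other blocks will be deterministic.

For a deterministic $Y$, take $A=Y$, $L=0$ and $B=I$. For $Y=X_i$, take
\[
A=\begin{pmatrix}I&0\end{pmatrix},\qquad L=\begin{pmatrix}0&X_i\\0&0\end{pmatrix},\qquad B=\begin{pmatrix}0\\ I\end{pmatrix}.
\]
Given representations of $Y_1$ and $Y_2$, we represent $Y_1+Y_2$ by taking $L=L_1\oplus L_2$, placing $A_1,A_2$ in a row and $B_1,B_2$ in a column. For $Y_1Y_2$ we take
\[
A=\begin{pmatrix}A_1&0\end{pmatrix},\qquad L=\begin{pmatrix}L_1&B_1A_2\\0&L_2\end{pmatrix},\qquad B=\begin{pmatrix}0\\ B_2\end{pmatrix}.
\]

Since $\det(I-L)=1$, a Schur complement gives
\[
\det\begin{pmatrix}x&A&B^*\\ A^*&0&I-L^*\\ B&I-L&0\end{pmatrix}=\pm\det(x-Y-Y^*).
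\]
Here each $X_i$ occurs only in one off-diagonal block and in the adjoint block. So Remark \ref{rem.use} applies, and $\chi_{Y+Y^*}$ is real-rooted.

Padding $A$ and $B$ with zeros gives a representation of the same kind for $\left(\begin{smallmatrix}0&Y\\0&0\end{smallmatrix}\right)$. Hence
\[
\EE\det\begin{pmatrix}x&-Y\\-Y^*&x\end{pmatrix}=\chi_{YY^*}(x^2)
\]
is real-rooted, which means that all roots of $\chi_{YY^*}$ are non-negative.
\end{proof}

\end{document}
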